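\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Holomorphic volume forms on real tori]{On holomorphic volume forms on
real tori: a short proof of the Catanese--Oguiso--Peternell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complex tori can be recognized by their homotopy type among compact K\"ahler
manifolds, but not among all compact complex manifolds. Catanese, Oguiso and
Peternell showed that they can be so recognized among threefolds which have
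trivial canonical bundle and dominate a curve or a surface meromorphically.

We give a short proof of this theorem. It bounds $h^1(\sO_X)$ directly, and
uses neither the classification of surfaces nor a description of singular
fibres. The argument also applies in any dimension $n$ when the algebraic
dimension is at least $n-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among compact complex curves and surfaces, only complex tori have the homotopy
type of a torus. This remains true in all dimensions for K\"ahler manifolds
(see \cite{Ca95}, \cite{Ca04}).

Without a K\"ahler metric it fails in dimension three. Blanchard \cite{Bl53}
and Sommese \cite{So75} constructed families of two-dimensional complex tori
over an elliptic curve whose total space is diffeomorphic to a torus and has
non-trivial canonical bundle. These examples prompted a question of Catanese
(\cite{Ca04}, p.~269):

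\medskip\noindent
{\it If a complex structure on a real torus admits a nowhere vanishing
holomorphic form of top degree, must it be the structure of a complex torus?}
\medskip

Catanese, Oguiso and Peternell gave the following partial answer
(\cite{COP10}, Theorem 1.1). We shall deduce it from Theorems \ref{large} and
\ref{zero} below.

\begin{theorem}\label{main}
A compact complex manifold $X$ is a complex torus provided that
\begin{enumerate}
\item it has the homotopy type of a three-dimensional complex torus;
\item it admits a dominant meromorphic map to a compact complex space $Y$ of
dimension $1$ or $2$;
\item its canonical bundle $K_X$ is holomorphically trivial.
\end{enumerate}
\end{theorem}

The proof in \cite{COP10}, the only earlier one that we know, first turns the
given map into a submersion with torus fibres. For a two-dimensional base this
relies on results of Ueno and Kawamata, the canonical bundle formula,
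flattening and Weierstrass models. For a one-dimensional base it relies on a
topological study of the singular fibres and on the classification of surfaces.
The local Torelli theorem and the theory of principal torus bundles then finish
the argument.

Our proof does without these steps. It is enough to show that
$h^1(\sO_X)\le 3$. For a fibration $f$ the sheaf $R^1f_*\sO_X$ is torsion free,
for an elementary reason which needs no K\"ahler metric. Thus a class in
$H^1(\sO_X)$ which vanishes on the general fibres comes from the base, whatever
the singular fibres may be. When the base is a torus, integrating against the
volume form shows that vanishing on a single smooth fibre suffices. This gives
$h^1(\sO_X)\le h^1(\sO_{\rm base})+h^1(\sO_{\rm fibre})$.

The part of the argument concerning meromorphic functions is not tied to
dimension three. As a special case of Theorem \ref{large} we get

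\begin{corollary}
A compact complex $n$-fold with the homotopy type of a torus, trivial canonical
bundle and algebraic dimension at least $n-2$ is a complex torus.
\end{corollary}

A related theorem of Biswas, Cao, Dumitrescu and Guenancia (\cite{BCDG23},
Theorem C) says that an $n$-fold of algebraic dimension at least $n-1$ with
$c_1=c_2=0$ in real cohomology has a torus as a finite \'etale cover. Its proof
uses the minimal model program. Catanese's question for threefolds which violate
condition (2) is not addressed here.

Several ingredients have precedents, although we prove each in the form needed.
Proposition \ref{criterion} is a variant of Catanese's criterion (\cite{Ca04},
Proposition 2.9). Theorem \ref{tf} is an analytic counterpart of Raynaud's
cohomological flatness theorem in characteristic zero \cite{Ra70}, and its proof
by ramified base change and trace is a classical device. For projective $X$ with
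trivial $K_X$ it also follows from Koll\'ar's theorem \cite{Ko86}. Corollary
\ref{kernel}(2) replaces \cite{COP10}, Proposition 2.1, which follows an
argument of Nori. The constancy of fibre integrals in Theorem \ref{bound} adapts
the period argument of \cite{COP10}, Theorem 3.1, where it is credited to Fujita
\cite{Fu78}. Lemma \ref{cramer} is a relative form of \cite{COP10}, Lemma 6.3,
in the spirit of \cite{Ue75}, \S12. (Numbers refer to the arXiv version of
\cite{COP10}.) The cup product on $R^1f_*\sO_X$ also appears in Viaclovsky's
work on the six-sphere \cite{Vi26}.

\section{Preliminaries}

All manifolds are complex and connected. For a compact manifold $Z$ we put
$q(Z)=h^1(Z,\sO_Z)$ and $h^{1,0}(Z)=h^0(Z,\Omega^1_Z)$. We write $\sM(Z)$ for
the field of meromorphic functions and $a(Z)$ for its transcendence degree.
A \emph{fibration} $f:X\to Y$ is a proper surjective holomorphic map of
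manifolds with connected fibres $F_y$. A fibre is \emph{smooth} if it lies over
a regular value. A property holds for the \emph{general} fibre if it holds over
a dense open set of regular values.

Besides Serre duality, resolution of singularities and the basic theory of
coherent sheaves, we use the following standard facts.

\begin{enumerate}
\item[(A)] For a compact manifold $Z$, the kernel of
$H^1(Z,\CC)\to H^1(Z,\sO_Z)$ consists of the classes of closed holomorphic
$1$-forms. It contains no non-zero real class, because pluriharmonic functions
on $Z$ are constant.

\item[(B)] If $Z$ is projective, then $b_1=2q=2h^{1,0}$. If $Z$ is any compact
complex surface, then $b_1=q+h^{1,0}$ and $h^{1,0}\le q\le h^{1,0}+1$
(\cite{BHPV04}, IV.2).

\item[(C)] A modification of compact manifolds has degree one and induces
isomorphisms on $H^1(\cdot,\ZZ)$ and $H^1(\cdot,\sO)$. A meromorphic map from a
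manifold to a complex torus is holomorphic (\cite{Ue75}, \S\S2, 9).

\item[(D)] (Grauert; see \cite{GR84}, Chapter 10.) Let $f$ be a fibration and
$\sE$ a coherent sheaf which is locally free along the smooth fibres. Then
$R^if_*\sE$ is coherent, and on a dense open set it is locally free with fibres
$H^i(F_y,\sE|_{F_y})$. Moreover $f_*\sO_X=\sO_Y$, so the Leray sequence reads
\begin{equation}\label{leray}
0\to H^1(Y,\sO_Y)\to H^1(X,\sO_X)\to H^0(Y,R^1f_*\sO_X).
\end{equation}

\item[(E)] Every compact manifold $X$ has an \emph{algebraic reduction}: a
smooth modification $X'\to X$ and a fibration $f:X'\to Y$ with $Y$ projective
and $f^*\sM(Y)=\sM(X')$. Here $\dim Y=a(X)$. The holomorphic image of a
Moishezon space is Moishezon (\cite{Ue75}, \S3).
\end{enumerate}

The topology of a compact $n$-fold $X$ will enter only through the condition

\medskip\noindent
(T)\quad {\it $b_1(X)=2n$, and the product of a basis of $H^1(X,\ZZ)$ generates
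$H^{2n}(X,\ZZ)$.}
\medskip

\noindent
It holds if $X$ has the homotopy type of a torus, and by (C) it passes to smooth
modifications of $X$.

\begin{proposition}\label{criterion}
A compact $n$-fold $X$ with {\rm (T)}, trivial $K_X$ and $q(X)\le n$ is a
complex torus.
\end{proposition}

\begin{proof}
The kernel of $H^1(X,\CC)\to H^1(X,\sO_X)$ has dimension at least $n$, and by
(A) it meets its conjugate only in $0$. So there are closed holomorphic
$1$-forms $\omega_1,\dots,\omega_n$ whose classes, together with their
conjugates, form a basis of $H^1(X,\CC)$. By (T) the form
$\omega_1\wedge\dots\wedge\omega_n$ is not identically zero. As $K_X$ is
trivial, it has no zeros. The vector fields dual to the $\omega_i$ commute,
since $d\omega_i=0$, and they generate an action of $\CC^n$ with open orbits.
Hence $X$ is a single orbit, that is, a quotient of $\CC^n$ by a lattice.
\end{proof}

\begin{proposition}\label{base}
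Let $X$ be a compact $n$-fold with {\rm (T)}, and $f:X\to Y$ a fibration with
$\dim Y=m$. Then $b_1(Y)\le 2m$. If equality holds and $Y$ is projective, the
Albanese map $Y\to{\rm Alb}(Y)$ is birational.
\end{proposition}

\begin{proof}
Every loop in $Y$ can be moved into the set of regular values, over which $f$ is
a differentiable bundle with connected fibre. So $\pi_1(X)\to\pi_1(Y)$ is onto,
and $f^*$ embeds $H^1(Y,\ZZ)$ as a direct summand of $H^1(X,\ZZ)$. Let $w$ be
the product of a basis of $H^1(Y,\ZZ)$. By (T) there is an integral class $c$
such that $f^*w\cdot c$ generates $H^{2n}(X,\ZZ)$. Thus $w\neq0$, whence
$b_1(Y)\le 2m$.

If $b_1(Y)=2m$, then $w$ is an indivisible element of $H^{2m}(Y,\ZZ)$, hence a
generator. For projective $Y$ the Albanese variety then has dimension $m$, and
$w$ is the pullback of a generator of its top cohomology. So the Albanese map
has degree one.
\end{proof}

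\section{Fibrations without a K\"ahler metric}

This section contains two results on the group $H^1(X,\sO_X)$ of a fibred
manifold (Theorems \ref{tf} and \ref{bound}). Neither uses (T), and neither
restricts the singular fibres.

\begin{theorem}\label{tf}
For every fibration $f:X\to Y$ the sheaf $R^1f_*\sO_X$ is torsion free.
\end{theorem}

\begin{proof}
Suppose that the torsion subsheaf is non-zero. Near a smooth point $y$ of its
support, choose local coordinates on $Y$ of which the first, $t$, vanishes on
the support. By the Nullstellensatz a power of $t$ annihilates the torsion at
$y$. We therefore get a contradiction once we prove the following: if $Y$ is
replaced by any small polydisc $\Delta\times H$ around $y$, with $t$ the
coordinate on $\Delta$, then multiplication by $t$ is injective on
$H^1(X,\sO_X)$.

Since $f$ is proper and the polydisc is small, the multiplicities of the
components of the divisor of $t\circ f$ have a common multiple $N$. Make the
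base change $\Delta'\times H\to\Delta\times H$, $t=s^N$, and let $Z$ be the
normalization of the fibre product. It comes with a finite map $p:Z\to X$ and a
proper surjective map $g:Z\to\Delta'\times H$. The fibres of $g$ over $s\ne0$
are fibres of $f$. So the finite part of the Stein factorization of $g$ is
bimeromorphic, hence an isomorphism, and all fibres of $g$ are connected.

The divisor $D=\{s=0\}\subset Z$ is reduced. As $Z$ is normal, it suffices to
check this at a general point of each component. Near the image of such a point
in $X$ we have $t\circ f=z^k$, with $z$ a local coordinate and $k\mid N$. The
branches of $s^N=z^k$ are the smooth hypersurfaces $z=\zeta s^{N/k}$, where
$\zeta^k=1$, and on each of them $s$ vanishes to order one.

A holomorphic function $h$ on $D$ is constant on the compact connected fibres of
$D\to H$, so it is the pullback of a function on $H$. The latter is continuous
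and has analytic graph, by properness and Remmert's theorem, so it is
holomorphic. Thus $h$ extends to $Z$. The cohomology sequence of
$$0\to\sO_Z\xrightarrow{\ s\ }\sO_Z\to\sO_D\to0$$
now shows that $s$, and hence $t=s^N$, acts injectively on $H^1(Z,\sO_Z)$.
Finally, $\frac1N{\rm Tr}$ splits the inclusion $\sO_X\to p_*\sO_Z$. So
$H^1(X,\sO_X)$ injects into $H^1(X,p_*\sO_Z)=H^1(Z,\sO_Z)$, and $t$ acts
injectively on it too.
\end{proof}

\begin{corollary}\label{kernel}
Let $f:X\to Y$ be a fibration of compact manifolds.
\begin{enumerate}
\item A class in $H^1(X,\sO_X)$ which restricts to zero on the general fibre
belongs to $f^*H^1(Y,\sO_Y)$.
\item For a smooth fibre $F$, the restriction $H^1(X,\RR)\to H^1(F,\RR)$ has
rank at least $b_1(X)-2q(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (D) the associated section of $R^1f_*\sO_X$ vanishes on a dense open set.
By Theorem \ref{tf} it is zero, and \eqref{leray} applies.

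(2) The set of regular values is connected, so a real class vanishing on $F$
vanishes on all smooth fibres. By (A) and (1), the space of such classes embeds
in $f^*H^1(Y,\sO_Y)$, which has real dimension $2q(Y)$.
\end{proof}

\begin{theorem}\label{bound}
Let $f:X\to B$ be a fibration of compact manifolds, of relative dimension
$d\ge1$, and assume:
\begin{enumerate}
\item $K_X$ and $K_B$ are trivial;
\item $H^{d-1}(X,\sO_X)\to H^{d-1}(F_y,\sO_{F_y})$ is onto for general $y$.
\end{enumerate}
Then $q(X)\le q(B)+q(F)$ for every smooth fibre $F$.
\end{theorem}

\begin{proof}
Let $\Omega$ and $\tau$ be generators of $K_X$ and $K_B$. On each smooth fibre
$F_y$ the quotient $\sigma_y=\Omega/f^*\tau$ is a holomorphic $d$-form without
zeros. By Serre duality
$$\langle\xi,\eta\rangle_y=\int_{F_y}\sigma_y\wedge\xi\wedge\eta$$
is a perfect pairing between $H^1(F_y,\sO_{F_y})$ and $H^{d-1}(F_y,\sO_{F_y})$.

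Let now $\xi$ and $\eta$ be $\bar\partial$-closed forms on $X$ of types $(0,1)$
and $(0,d-1)$. The direct image $f_*(\Omega\wedge\xi\wedge\eta)$ is a
$\bar\partial$-closed current of type $(\dim B,0)$. It is therefore a
holomorphic form on all of $B$, hence a constant multiple of $\tau$. Over the
regular values it equals $\langle\xi,\eta\rangle_y\,\tau$, up to a fixed sign.
So $\langle\xi,\eta\rangle_y$ does not depend on $y$.

Suppose that the class of $\xi$ vanishes on $F$. Then
$\langle\xi,\eta\rangle_y=0$ for all $\eta$ and all regular values $y$. By (2)
and duality, the class of $\xi$ vanishes on the general fibre, and by Corollary
\ref{kernel}(1) it comes from $B$. Thus the kernel of
$H^1(X,\sO_X)\to H^1(F,\sO_F)$ has dimension at most $q(B)$.
\end{proof}

\section{Recognizing complex tori -- the case of large algebraic dimension}

The next theorem covers all threefolds in Theorem \ref{main} which carry a
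non-constant meromorphic function.

\begin{theorem}\label{large}
A compact $n$-fold $X$ is a complex torus provided that
\begin{enumerate}
\item it satisfies {\rm (T)};
\item $a(X)\ge n-2$;
\item $K_X$ is trivial.
\end{enumerate}
\end{theorem}

We keep these hypotheses throughout the section. By Proposition \ref{criterion}
we have to show that $q(X)\le n$. Let $f:X'\to Y$ be an algebraic reduction, and
put $m=\dim Y$ and $d=n-m$. If $d=0$, then $f$ is a modification, and
$q(X)=q(Y)=\frac12b_1(Y)=n$ by (B) and (C). So let $d$ be $1$ or $2$.

\begin{lemma}\label{cramer}
The general fibre $F$ of any algebraic reduction $f:X'\to Y$ satisfies
$h^{1,0}(F)\le d$.
\end{lemma}

\begin{proof}
The sheaf $\sE=\Omega^1_{X'/Y}$ has rank $d$. By (D), the rank $r$ of $f_*\sE$
equals $h^{1,0}(F)$ for general $F$. Choose an ample line bundle $L$ on $Y$ such
that $f_*\sE\otimes L$ is globally generated. Then $\sE\otimes f^*L$ has
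sections $\alpha_1,\dots,\alpha_r$ which restrict to a basis of
$H^0(F,\Omega^1_F)$ for general $F$.

If $r>d$, Cramer's rule gives a non-trivial relation $\sum g_i\alpha_i=0$,
valid generically on $X'$, with $g_i\in\sM(X')$. But $\sM(X')=f^*\sM(Y)$. So on
the general fibre this is a non-trivial relation with constant coefficients,
which is impossible.
\end{proof}

\begin{lemma}\label{abelian}
There is an algebraic reduction $X\to B$, holomorphic on $X$ itself, whose base
$B$ is an abelian variety.
\end{lemma}

\begin{proof}
The general fibre $F$ of $f$ is a curve or a surface, so $b_1(F)\le2d+1$ by
Lemma \ref{cramer} and (B). Corollary \ref{kernel}(2) gives
$$b_1(Y)=2q(Y)\ge 2n-b_1(F)\ge 2m-1 .$$
Being even, $b_1(Y)$ is at least $2m$. By Proposition \ref{base}, applied to
$X'$, the Albanese map $Y\to B={\rm Alb}(Y)$ is birational. Hence the composite
$X'\to B$ has connected fibres, and $\sM(B)=\sM(Y)$. By (C) the composite
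descends to a holomorphic map $X\to B$, which again has connected fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $F$ be a general fibre of the map $X\to B$ of Lemma \ref{abelian}. We have
$q(B)=m$, and $K_F$ is trivial by adjunction.

If $d=1$, then $q(F)=1$, and condition (2) of Theorem \ref{bound} holds
trivially.

If $d=2$, then $q(F)\le3$ by Lemma \ref{cramer} and (B). Serre duality gives a
non-degenerate skew-symmetric form on $H^1(F,\sO_F)$, so $q(F)$ is even and
$q(F)\le2$. By Corollary \ref{kernel}(2) and (A), the image of $H^1(X,\RR)$ in
$H^1(F,\sO_F)$ has real dimension at least $2n-2m=4$. It is therefore all of
$H^1(F,\sO_F)$. Since the map factors through $H^1(X,\sO_X)$, condition (2) of
Theorem \ref{bound} holds again.

In both cases Theorem \ref{bound} yields $q(X)\le m+d=n$.
\end{proof}

\section{Recognizing complex tori -- threefolds of algebraic dimension zero}

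When there are no non-constant meromorphic functions, the bound on $q(X)$
follows directly from Theorem \ref{tf}.

\begin{theorem}\label{zero}
A compact threefold $X$ is a complex torus provided that
\begin{enumerate}
\item it satisfies {\rm (T)};
\item $a(X)=0$, and $X$ admits a dominant meromorphic map to a compact complex
space $Y$ of dimension $2$;
\item $K_X$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
After Stein factorization and resolution of singularities and indeterminacies,
we have a fibration $f:X'\to Y$ onto a smooth surface, where $X'\to X$ is a
composite of blow-ups with smooth centres. Clearly $a(Y)=0$.

Each exceptional divisor of $X'\to X$ is bimeromorphic to $\PP^2$ or to a
$\PP^1$-bundle over a compact curve. It is thus Moishezon, and by (E) it cannot
map onto $Y$. Hence the general fibre of $f$ misses the exceptional divisors,
and by adjunction it is an elliptic curve.

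By (D) and Theorem \ref{tf}, the sheaf $R^1f_*\sO_{X'}$ is torsion free of rank
one. The ratio of two non-zero global sections is a meromorphic function on $Y$,
hence a constant. So $h^0(Y,R^1f_*\sO_{X'})\le1$. Moreover
$2q(Y)\le b_1(Y)+1\le5$, by (B) and Proposition \ref{base}. Now (C) and
\eqref{leray} give $q(X)=q(X')\le 2+1=3$, and Proposition \ref{criterion}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (1), $X$ is a threefold satisfying (T). If $a(X)\ge1$, apply Theorem
\ref{large}. If $a(X)=0$, then $Y$ is not a curve, since a compact curve has
non-constant meromorphic functions. So $\dim Y=2$, and Theorem \ref{zero}
applies.
\end{proof}

\end{document}
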